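\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}{\operatorname{gen}}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ass}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Optimal weights in the non-homogeneous product $T1$ theorem]{Optimal weights in the non-homogeneous $T1$ theorem for product singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20}
\keywords{Multi-parameter singular integral, non-homogeneous analysis, weighted inequality}

\begin{document}

\begin{abstract}
We determine, for every $1<p<\infty$, exactly the weights $w$ for which the non-homogeneous bi-parameter $T1$ theorem holds on $L^p(w)$. The same characterization is proved for $L^2$ bounded product singular integrals in any number of parameters.
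\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyt\"onen and Martikainen \cite{HM} proved a $T1$ theorem for bi-parameter singular integrals on a product $\mu$ of two upper doubling measures. Its conclusion is boundedness on $L^2(\mu)$. We show that the same hypotheses give boundedness on $L^p(w\,d\mu)$, $1<p<\infty$, whenever a certain maximal operator is bounded on this space in each variable separately. We also show that the conclusion is false for every other weight. The passage from $L^2(\mu)$ to $L^p(w\,d\mu)$ works in any number of parameters, and it needs no boundedness or BMO assumptions on the partial adjoints.

For Lebesgue measure, the product version of the $T1$ theorem of David and Journ\'e \cite{DJ} is due to Journ\'e \cite{Jo1}. The weighted theory goes back to Fefferman and Stein \cite{FS} and Fefferman \cite{Fe1,Fe2}; see \cite{HPW} for a dyadic proof. On non-homogeneous product spaces, Li, Nguyen, Ward and Wick \cite{LNWW} extended the theorem of \cite{HM} to quasimetric spaces and relaxed the a priori boundedness, and Cao and Xue \cite{CX} treated square functions. These results concern unweighted $L^2$.

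The closest weighted result is Tolsa's one-parameter theorem \cite{To2}. For measures with $\mu(B(x,r))\le Cr^t$, he introduced a maximal operator $N$ and proved that all Calder\'on--Zygmund operators are bounded on $L^p(w\,d\mu)$ if and only if $N$ is. Our theorem extends this characterization to upper doubling measures and to product spaces. Tolsa also showed that his weights need not satisfy a reverse H\"older inequality. So we cannot afford any loss in the exponent of the weight, and we cannot average over cubes, because such averages are not controlled by $N$.

Several tools are borrowed. We group scales into generations as in \cite{To1,To2}, and use Coifman's construction of an approximate identity and his reproducing formula (see \cite{DJS}). The use of a good-$\lambda$ inequality with two nearly equal levels is inspired by \cite{To2}. The scheme of estimating an operator on product atoms through a covering lemma is that of Journ\'e \cite{Jo2}, Fefferman \cite{Fe1} and Pipher \cite{Pi}. We also use Rubio de Francia's algorithm \cite{RdF} and an interpolation bootstrap in the spirit of Wolff \cite{Wo}. The main new ingredient is a weighted covering lemma in any number of parameters that uses only averages controlled by $N$. It leads to a weighted $H^1$--$L^1$ estimate with no loss in the weight.

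\section{The main theorem}

Let $\mu=\mu_1\times\dots\times\mu_d$, where each $\mu_s$ is an upper doubling measure on $\R^{n_s}$. This means that $\mu_s(B(x,r))\le\lambda_s(x,r)$, where $\lambda_s>0$ is non-decreasing in $r$ and $\lambda_s(x,2r)\le C\lambda_s(x,r)$. As in \cite{HM}, we use $\ell^\infty$ metrics and assume that $\lambda_s(x,r)\le C\lambda_s(y,r)$ for $|x-y|\le r$. Pairings are bilinear, and $T^*$ is the transpose. For $S\subset\{1,\dots,d\}$ we write $x_S=(x_s)_{s\in S}$, and similarly for measures and indices. We let $\N=\{0,1,2,\dots\}$.

\subsection{Product Calder\'on--Zygmund operators}
Fix $\alpha\in(0,1]$.

\begin{defn}\label{def:CZ}
A bounded operator $T$ on $L^2(\mu)$ is a \emph{$d$-parameter Calder\'on--Zygmund operator} if for each $S\ne\emptyset$ there is a kernel $K_S$, whose values are bounded operators on $L^2(\mu_{S^c})$ (scalars if $S^c=\emptyset$), with the following properties. First,
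\[
\langle T(f_S\otimes f),g_S\otimes g\rangle=\iint\langle K_S(x_S,y_S)f,g\rangle f_S(y_S)g_S(x_S)\,d\mu_S(x_S)\,d\mu_S(y_S)
\]
whenever $f_S=\bigotimes_{s\in S}f_s$ and $g_S=\bigotimes_{s\in S}g_s$, where $f_s,g_s$ are bounded and have disjoint compact supports. Second, for $x_s\neq y_s$ in the support of $\mu_s$,
\[
\|K_S(x_S,y_S)\|\le C\prod_{s\in S}\frac1{\lambda_s(x_s,|x_s-y_s|)}.
\]
Third, if for some of the $s\in S$ we take a difference in $x_s$ or in $y_s$ with step $h_s\le|x_s-y_s|/2$, this bound improves by the factor $(h_s/|x_s-y_s|)^\alpha$ for each such $s$. The sum of $\|T\|_{L^2(\mu)}$ and the best constant $C$ is denoted by $\|T\|_{CZ}$.
\end{defn}

For $d=2$ these are the full and partial kernel assumptions of \cite{HM}, with the mixed H\"older and size condition understood, as usual, in either variable. Indeed, the partial kernels $K_{f_2,g_2}(x_1,y_1)$ of \cite{HM} are bounded bilinear forms in $(f_2,g_2)$, and so they define an operator-valued kernel. The remaining hypotheses of \cite{HM} are as follows.

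\begin{ass}[$T1$ conditions, $d=2$]\label{ass:T1}
For all cubes $I\subset\R^{n_1}$, $J\subset\R^{n_2}$, all $a_I$ supported on $I$ with mean zero, and $U\in\{T,T^*\}$,
\begin{align*}
|\langle T(1_I\otimes1_J),1_I\otimes1_J\rangle|&\le C\mu_1(5I)\mu_2(5J),\\
|\langle U(1_I\otimes1_J),a_I\otimes1_J\rangle|&\le C\|a_I\|_{L^2(\mu_1)}\mu_1(5I)^{1/2}\mu_2(5J),
\end{align*}
and the same holds with the two variables interchanged. Moreover, $T1$, $T^*1$, $T_11$ and $T_1^*1$ belong to $\mathrm{BMO}_{\mathrm{prod}}(\mu)$, where $T_1$ is the partial adjoint.
\end{ass}

The space $\mathrm{BMO}_{\mathrm{prod}}(\mu)$ is defined in \cite[Section 2]{HM} by a Carleson condition on the coefficients with respect to tensor products of cancellative Haar functions. The main theorem of \cite{HM} says that, for a bi-parameter Calder\'on--Zygmund operator, $\|T\|_{L^2(\mu)}$ is controlled by the kernel constants and the constants and BMO norms in Assumption~\ref{ass:T1}.

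\subsection{Weights}
For $0<r\le R$ define
\[
\varphi_{x,r,R}(y)=\frac{1_{\{|x-y|\le R\}}}{\lambda_s(x,r+|x-y|)},\qquad
N_sf(x)=\sup_{0<r\le R}\frac{\int\varphi_{x,r,R}|f|\,d\mu_s}{1+\int\varphi_{x,r,R}\,d\mu_s}.
\]
This is the upper doubling form of Tolsa's operator. On the product space it acts in the variable $x_s$. Using a partition of unity on the Whitney cubes of the upper half-space, we replace $\lambda_s$ once and for all by a comparable smooth function with $|\nabla_{x,r}\lambda_s|\le C\lambda_s/r$. Its monotonicity will only be used up to a constant.

\begin{defn}
A \emph{weight} is a function $w\in L^1_{\rm loc}(\mu)$ that is positive almost everywhere. For $1<p<\infty$ we write $w\in Z_p(\mu)$ if $N_1,\dots,N_d$ are bounded on $L^p(w)=L^p(w\,d\mu)$.
\end{defn}

We write $\|T\|_{L^p(w)}$ for the best constant in $\|Tf\|_{L^p(w)}\le C\|f\|_{L^p(w)}$, where $f\in L^2(\mu)\cap L^p(w)$.

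\begin{thm}\label{thm:main}
Let $d=2$, let $1<p<\infty$ and let $w$ be a weight.
\begin{enumerate}
\item If $w\in Z_p(\mu)$, then every bi-parameter Calder\'on--Zygmund operator satisfying Assumption~\ref{ass:T1} has $\|T\|_{L^p(w)}\le C$. The constant depends only on $p$, the norms of $N_1,N_2$ on $L^p(w)$ and the constants in the assumptions, and not on the a priori $L^2$ bound.
\item If $w\notin Z_p(\mu)$, then some such operator is unbounded on $L^p(w)$.
\end{enumerate}
\end{thm}

The theorem of \cite{HM} is the case $p=2$, $w=1$ of (1). We obtain (1) by combining that case with the next result.

\begin{thm}\label{thm:general}
Let $d\ge1$, let $1<p<\infty$ and let $w$ be a weight. All $d$-parameter Calder\'on--Zygmund operators are bounded on $L^p(w)$ if and only if $w\in Z_p(\mu)$. In this case $\|T\|_{L^p(w)}\le C\|T\|_{CZ}$, where $C$ depends on $w$ only through the norms of the $N_s$.
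\end{thm}

\begin{rem}
The operator $N_s$ is dominated by the centred maximal operator of $\mu_s$, so $1\in Z_p(\mu)$ for all $p$. If $\mu_s$ is doubling and $\lambda_s(x,r)=\mu_s(B(x,r))$, the two operators are comparable, and $Z_p(\mu)$ is the usual product $A_p$ class. The weight is never assumed to be a tensor product. We do not try to optimize the dependence of $C$ on the weight.
\end{rem}

\section{Strategy of the proof}

\subsection{Initial reductions}
We pass to a discrete model. When only one factor is involved, we drop the index $s$. Let $\eta$ be a small power of $2$. Let $X$ be the set of centres $x$ of those half-open dyadic cubes $I_x$ of side $\eta$ that have positive measure, and put $\nu(\{x\})=\mu(I_x)$. Functions on $X$ are identified with step functions. For $x,y\in\R^n$ set
\[
\rho=\rho(x,y)=\eta+|x-y|,\qquad \kappa(x,y)=\frac{1}{\lambda(\frac{x+y}2,\rho)(1+\eta\rho)}.
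\]
The kernel $\kappa$ is symmetric, and
\begin{equation}\label{eq:kappa}
\begin{gathered}
|\nabla\kappa|\lesssim\kappa/\rho,\qquad \kappa(x,y)\,(\mu+\nu)(B(x,C\rho(x,y)))\lesssim1,\\
\kappa(x,y)\lesssim\kappa(x,z)\quad\text{if }\rho(x,z)\lesssim\rho(x,y).
\end{gathered}
\end{equation}
A \emph{kernel functional} maps a matrix $K$ on $X$ to one of the numbers
\[
\frac{K(x,y)}{\kappa(x,y)},\qquad \frac{K(x,y)-K(x,y')}{\kappa(x,y)}\Big(\frac{\rho(x,y)}{\rho(y,y')}\Big)^\alpha,
\]
where $x\ne y$ and $\rho(y,y')\le\rho(x,y)/100$, or to such a number for the transpose of $K$.

Let $U$ be an operator on $X=X_1\times\dots\times X_d$ with a finitely supported kernel with respect to $\nu=\nu_1\times\dots\times\nu_d$. Applying kernel functionals in the variables of a set $S$, possibly empty, gives an operator on $L^2(\nu_{S^c})$. We let $[U]$ be the supremum of the norms of all these operators.

Let $\mathcal E$ be the span of the tensor products of compactly supported continuous functions. For continuous $f$, let $f^\eta$ be the step function $f|_X$.

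\begin{lem}\label{lem:disc}
There are operators $T^\eta$ with $[T^\eta]\lesssim\|T\|_{CZ}$ such that, for $f\in\mathcal E$, $T^\eta f^\eta\to Tf$ weakly in $L^2(\mu)$ as $\eta\to0$.
\end{lem}

\begin{proof}
We perform the following operation in each variable. Start with the array $\langle T1_J,1_I\rangle$, indexed by the cubes of side $\eta$. If $I\ne J$ touch, replace their entry by zero, and add it to the diagonal entry of the cube with the larger measure (breaking ties in a fixed way). Then multiply the entry at $(I_x,I_y)$ by $\zeta(\eta x)\zeta(\eta y)/(\mu(I_x)\mu(I_y))$. Here $\zeta$ is a Lipschitz function with $1_{B(0,1)}\le\zeta\le1_{B(0,2)}$.

The pairs $(I,J)$ in a given relative position form an operator of norm at most $\|T\|$. So do their entries after the move, since $\mu(I)^{1/2}\mu(J)^{1/2}\le\max(\mu(I),\mu(J))$. The operation therefore increases $L^2$ norms by a bounded factor, also for operators on Hilbert space valued functions. This applies to $T$ and to the values and differences of the kernels $K_S$.

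If $x_s\neq y_s$ for $s\in S$, the new kernel in these variables is either zero or an average of $K_S$ over separated cubes, times the cut-offs. It vanishes unless $\eta\rho(x_s,y_s)\lesssim1$. Hence $[T^\eta]\lesssim\|T\|_{CZ}$.

Finally, let $f=\bigotimes f_s$ and $g=\bigotimes g_s$ be in $\mathcal E$. For small $\eta$, passing from $\langle Tf^\eta,g^\eta\rangle$ to $\langle T^\eta f^\eta,g^\eta\rangle$ changes each tensor $f_s^\eta\otimes g_s^\eta$ by $\sum o(1)\,1_J\otimes1_I$. The sum is over touching cubes in a bounded set, and the $o(1)$ is uniform. Since $\sum\|1_J\|_2\|1_I\|_2$ stays bounded, $\langle T^\eta f^\eta,g^\eta\rangle\to\langle Tf,g\rangle$. Together with the uniform $L^2$ bound, this gives the weak convergence.
\end{proof}

\subsection{Outline of the core of the proof}
In Section~\ref{sec:gen} we construct averaging operators $P_k$, $k\in\N$, on each $X_s$. For positive functions on $X$ we write
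\[
w\in Z_p(\nu)\ \text{ if }\ \|P_k\|_{L^p(w)}\le B,\qquad u\in Z_1(\nu)\ \text{ if }\ P_ku\le Bu,
\]
for all $k$, with $P_k$ acting in any one variable. These are quantitative statements, and estimates may depend on $B$. Both conditions are equivalent to the same conditions on all one-variable slices. The core of the paper is the following.

\begin{prop}\label{prop:core}
If $1<p<\infty$ and $w\in Z_p(\nu)$, then $\|U\|_{L^p(w)}\lesssim[U]$.
\end{prop}

Let $w\in Z_p(\mu)$, and let $w^\eta$ consist of the averages of $w$ over the cubes of side $\eta$. Lemma~\ref{lem:PN} shows that $w^\eta\in Z_p(\nu)$ uniformly in $\eta$. So $\|T^\eta f^\eta\|_{L^p(w)}\lesssim\|T\|_{CZ}\|f^\eta\|_{L^p(w)}$ for $f\in\mathcal E$. By the lemmas of Mazur and Fatou, the $L^p(w)$ norm is lower semicontinuous under weak convergence in $L^2(\mu)$. As $\mathcal E$ is dense in $L^2(\mu)\cap L^p(w)$, this proves the sufficiency parts of Theorems~\ref{thm:main} and~\ref{thm:general}.

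Sections~\ref{sec:max} and~\ref{sec:LP} contain the weighted maximal and square function estimates, and Section~\ref{sec:J} the covering lemma. Proposition~\ref{prop:core} is proved in Section~\ref{sec:H1}, and the necessity in Section~\ref{sec:nec}.

\begin{rem}[Notation]
Constants implicit in $\lesssim$ and $\sim$, and integers called $L$ or $\ell$, may depend on the dimensions, $\alpha$, $p$, the doubling constants of the $\lambda_s$ and the constants $B$. They never depend on $\eta$. We use the same letter for an operator on $X$ and its kernel, and inequalities between operators are pointwise inequalities between kernels. Integrals without a measure are with respect to $\nu$, and $u(E)=\int_Eu$.
\end{rem}

\section{Generations and averaging operators}\label{sec:gen}

In this section $d=1$. Let $\beta$ be a non-decreasing Lipschitz function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $x,y\in\R^n$ and $r\ge\eta$ put
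\[
\delta(x,r)=3+\epsilon\int\kappa(x,z)\beta\Big(\frac{\rho(x,z)}r\Big)d\nu(z),\qquad
\gen(x,y)=\delta\Big(\frac{x+y}2,\rho(x,y)\Big).
\]
Because of the factor $1+\eta\rho$, the function $\delta$ is bounded for fixed $\eta$, and it decreases to $3$ as $r\to\infty$. By \eqref{eq:kappa}, $|\nabla_{x,r}\delta|\lesssim\epsilon/r$. We fix $\epsilon$ so that $\delta$ changes by at most $1/100$ when $x$ moves by at most $r$, or when $r$ is doubled. Then $|\gen(x,y)-\delta(x,\rho(x,y))|\le1/100$, and for $t\geq1$
\begin{equation}\label{eq:sep}
\gen(x,x')\ge\gen(x,y)+t\quad\Longrightarrow\quad\rho(x,x')\le2^{-10t}\rho(x,y).
\end{equation}
In this situation $\kappa(x',y)\sim\kappa(x,y)$ and $|\gen(x',y)-\gen(x,y)|\le1/10$.

For $x\in X$ and $k\in\Z$ let $Q_k(x)=\{x\}\cup\{y\in X:\gen(x,y)\ge k\}$. The relation $y\in Q_k(x)$ is symmetric, and $Q_k(x)=\{x\}$ for all large $k$. Since $\rho(x,z)\le2\max(\rho(x,y),\rho(y,z))$,
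\begin{equation}\label{eq:nest}
y\in Q_{k+1}(x)\quad\Longrightarrow\quad Q_{k+1}(y)\subset Q_k(x).
\end{equation}

Let $\bar\kappa=\kappa$ off the diagonal of $X$ and $\bar\kappa(x,x)=1/\nu(\{x\})$. By \eqref{eq:kappa},
\begin{equation}\label{eq:3G}
\min\{\bar\kappa(x,z),\bar\kappa(z,y)\}\lesssim\bar\kappa(x,y).
\end{equation}
For $t\ge3$ and $E=\{y\ne x:t\le\gen(x,y)\le t+1\}$ we have
\begin{equation}\label{eq:ann}
\int_E\kappa(x,\cdot)\lesssim1,\qquad\text{and}\qquad\int_E\kappa(x,\cdot)\gtrsim1\ \text{ if }\gen(x,x)\ge t+1.
\end{equation}
For the first bound, note that on $E$ the function $\rho(x,\cdot)$ takes values in an interval on which $\delta(x,\cdot)$ varies by at most $2$. For the second, choose $r_1<r_2$ with $\delta(x,r_1)=t+\frac34$ and $\delta(x,r_2)=t+\frac14$, and subtract the two defining integrals.

Let $\psi$ be a Lipschitz function with $1_{[2,7]}\le\psi\le1_{[1,8]}$. For $k\in\N$ define
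\[
B_k(x,y)=\kappa(x,y)\psi(\gen(x,y)-k)\quad(x\ne y),\qquad B_k(x,x)=\frac{1_{\{\gen(x,x)\le k+7\}}}{\nu(\{x\})}.
\]
By \eqref{eq:ann}, $B_k1\sim1$, and in fact $B_k(x,\cdot)$ has mass $\gtrsim1$ on $Q_{k+6}(x)$. With the multipliers $a_k=1/B_k1\sim1$ and $b_k=1/B_ka_k\sim1$, set
\[
P_k=a_kB_kb_kB_ka_k,\qquad D_k=P_k-P_{k-1},\qquad A_k^L=\sum_{|j-k|\le L}P_j,
\]
where $P_k=0$ for $k<0$. \emph{We write $A_k$ for $A_k^L$ with a bounded $L$, which may increase from one occurrence to the next.} For $L\ge8$ we also need the majorants
\[
C_k^L(x,y)=1_{Q_{k-L}(x)}(y)\min\{\bar\kappa(x,y),h_{k+L}(x)\},\qquad h_j(x)=\sup_{z\in X:\,\gen(x,z)\le j}\bar\kappa(x,z).
\]

\begin{lem}\label{lem:P}
The following statements hold for $k\in\N$.
\begin{enumerate}
\item[(a)] $P_k$ is symmetric and non-negative, $P_k1=1$, $P_k(x,\cdot)$ is supported in $Q_k(x)$, and $P_k=I$ for large $k$.
\item[(b)] $P_k\lesssim C_k^9$ and $C_k^L\lesssim A_k$.
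\item[(c)] $A_kA_j+A_jA_k\lesssim A_k$ for $j\ge k$.
\item[(d)] $|P_k(x,\cdot)-P_k(x',\cdot)|\lesssim2^{-t}A_k(x,\cdot)$ for $x'\in Q_{k+t}(x)$, uniformly in $t\ge10$.
\item[(e)] The operator $Mf=\sup_kP_k|f|$ is of weak type $(1,1)$ with respect to $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the definitions and \eqref{eq:nest}.

We have $\int C_k^L(x,\cdot)\lesssim1$. Indeed, $y=x$ contributes at most $1$, and the $y$ with $\gen(x,y)\le k+L+1$ are handled by \eqref{eq:ann}. If there are other $y$, then every $z$ in the definition of $h_{k+L}(x)$ differs from $x$, and these $y$ lie in $B(x,\rho(x,z))$. So \eqref{eq:kappa} applies.

For $j\ge k-L$, the kernel $C_k^LB_j(x,y)$ is $\lesssim h_{k+L}(x)$, and by \eqref{eq:3G} it is also $\lesssim\bar\kappa(x,y)$. Hence $C_k^LB_j\lesssim C_k^{L+1}$. Since $B_k\le C_k^8$ and $P_k\sim B_k^2$, we get the first half of (b), and (c) will follow from the second half.

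For the second half, let $y\in Q_{k-L}(x)$. Suppose first that $\gen(x,y)\le k+L+10$. If $y=x$, then $P_{k+L+3}(x,x)\gtrsim\bar\kappa(x,x)$. If $y\ne x$, choose $j\ge0$ with $\gen(x,y)\in[j+3,j+4]$. Then $B_j(x,z)\sim\kappa(x,y)$ for $z\in Q_{j+6}(y)$, and so $P_j(x,y)\gtrsim\kappa(x,y)$. Suppose next that $\gen(x,y)>j+10$, where $j=k+L$. By \eqref{eq:ann}, the points $z$ with $\gen(y,z)\in[j+3,j+4]$ have $B_j(y,\cdot)$-mass $\gtrsim1$. They satisfy $B_j(x,z)=\kappa(x,z)\gtrsim h_j(x)$, so $P_j(x,y)\gtrsim h_j(x)$.

In (d) we may assume $x\ne x'$. Then $B_k(x,x)=B_k(x',x')=0$. The gradient bounds and \eqref{eq:sep} give $|B_k(x,\cdot)-B_k(x',\cdot)|\lesssim2^{-t}C_k^9(x,\cdot)$. Hence also $|a_k(x)-a_k(x')|\lesssim2^{-t}$, and (d) follows.

Finally, $C_k^9(x,y)\lesssim C_k^{10}(x,y')$ if $|x-y'|\le|x-y|$. So $P_k(x,\cdot)$ has a radially decreasing majorant with bounded integral. Thus $M$ is dominated by the centred maximal operator, and (e) follows from Besicovitch's covering theorem.
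\end{proof}

Part (d) implies the Harnack inequality
\begin{equation}\label{eq:Har}
A_k^L(x',\cdot)\lesssim A_k(x,\cdot),\qquad x'\in Q_{k+L+10}(x).
\end{equation}
The kernel of $P_k(I-P_j)$ is $\int[P_k(x,y)-P_k(x,z)]P_j(z,y)\,d\nu(z)$. By (c), (d) and symmetry, its modulus is $\lesssim2^{k-j}A_k$ for $j\geq k$. Taking differences and transposes, we get for $j\ge k\geq0$
\begin{equation}\label{eq:AO}
|D_k(I-P_j)|+|D_jP_k|+|D_kD_j|+|D_jD_k|\lesssim2^{k-j}A_k.
\end{equation}

It remains to compare $P_k$ with $N$. For $\tilde x\in I_x$ and $\eta\le r\le R\le1/\eta$, the definition of $\delta$ and \eqref{eq:kappa} give
\begin{equation}\label{eq:count}
1+\int\varphi_{\tilde x,r,R}\,d\mu\sim1+\delta(x,r)-\delta(x,R).
\end{equation}

\begin{lem}\label{lem:PN}
If $f\ge0$ on $X$ and $\tilde x\in I_x$, then $P_kf(x)\lesssim f(x)+Nf(\tilde x)$.
\end{lem}

\begin{proof}
We estimate $C_k^9f(x)$. The point $y=x$ contributes at most $f(x)$. The points with $\gen(x,y)>k+10$ contribute at most $\sup_z\kappa(x,z)\int_{B(x,\rho(x,z))}f\lesssim Nf(\tilde x)$. For $l\in\N$, those with $2^l<\eta\rho(x,y)\le2^{l+1}$ contribute $\lesssim2^{-l}Nf(\tilde x)$. Let $r$ and $R$ be the extreme values of $\rho(x,y)$ for the remaining $y$. Then $\kappa(x,y)\lesssim\varphi_{\tilde x,r,R}$ on $I_y$, and the two sides of \eqref{eq:count} are bounded.
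\end{proof}

\section{The maximal operator}\label{sec:max}

We still have $d=1$. For a function $V\ge0$ we write $V_k(x)=\inf_{Q_k(x)}V$ if $k\ge0$, and $V_k=0$ if $k<0$. This sequence increases and equals $V$ for large $k$. By \eqref{eq:nest},
\begin{equation}\label{eq:delay}
V_k(x)\le V_{k+1}(y),\qquad y\in Q_{k+1}(x).
\end{equation}

\begin{lem}\label{lem:V}
Let $f\ge0$ and $V=\sup_k\max(P_kf,P_k^2f)\sim Mf$, assumed finite. Let $R\in\{P_k,P_k^2\}$ and $\ell\ge10$. Then, with $0/0=0$ and $C$ independent of $\ell$:
\begin{enumerate}
\item[(a)] $Rf\le(1+C2^{-\ell})V_{k+\ell}$.
\item[(b)] $R(f/V_{k+2\ell})\le1+C2^{-\ell}$.
\item[(c)] $P_k1_{\{\sup_{j\ge k-L}P_jf>1\}}\lesssim A_kf$.
\item[(d)] $P_k1_{\{V>\Lambda V_{k+L_0}\}}\le\frac12$ for some constants $\Lambda$ and $L_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:P}(c),(d).

For (b), let $P=P_{k+\ell}$, $\phi=R(x,\cdot)$ and $\phi^*(y)=\sup_{Q_{k+\ell}(y)}\phi$. Jensen's inequality gives $1/P^2f\le P(1/Pf)$. Therefore
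\[
\int\frac{\phi f}{P^2f}\le\int\frac{P(\phi f)}{Pf}\le\int\phi^*\le1+C2^{-\ell}.
\]
Now apply (a) to $P^2$.

In (c), the indices $j<k+10$ are handled by Chebyshev's inequality and Lemma~\ref{lem:P}(c). For the others, take $\phi=P_k(x,\cdot)$ and $\ell=10$, so that $\phi^*\lesssim A_k(x,\cdot)$. On $\{\phi>t\}$ we have $P_jf=P_j(f1_{\{\phi^*>t\}})$. Apply Lemma~\ref{lem:P}(e) and integrate in $t$.

For (d), let $h=f/V_l$ with $l=k+L$. If $L$ is large, (b) and (c) show that the set $\{\sup_{j\ge k}P_jh>t\}$ has $P_k(x,\cdot)$-mass $\lesssim1/t$. Take $L_0$ much larger than $L$, and suppose that $V(y)>\Lambda V_{k+L_0}(y)$ with $\Lambda$ large. By (a), the supremum defining $V(y)$ is attained at an index $j>k+L_0-10$. The corresponding kernel is supported in $Q_{l+1}(y)$, where $V_l\le V_{k+L_0}(y)$ by \eqref{eq:delay}. So $\sup_{j\ge k}P_jh(y)\gtrsim\Lambda$, which proves (d).
\end{proof}

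\begin{prop}\label{prop:M}
Let $w\in Z_p(\nu)$, $q=p'$ and $\sigma=w^{1-q}$. Then $M$ has norm $\lesssim1$ on $L^p(w)$ and on $L^q(\sigma)$.
\end{prop}

\begin{proof}
Since $P_k$ is symmetric, $\sigma\in Z_q(\nu)$. So it suffices to bound $K=\|M\|_{L^p(w)}$. This norm is finite, as there are only finitely many different $P_k$.

Let $0\le f\in L^p(w)$, and let $V$ be as above. Take a small $\theta>0$, and then $\ell$ with $C2^{-\ell}\le\theta$. In this proof $t$ runs over the integer powers of $1+2\theta$. The number $\tau_t(y)=\inf\{k:V_k(y)>t\}$ is finite exactly when $V(y)>t$. We call these numbers the jump times of $y$. Let $\Gamma_k^L$ be the set of points with a jump time in $[k-L,k+L]$.

\emph{Step 1.} We show that, for $L\ge2\ell+2$,
\begin{equation}\label{eq:goodlambda}
\|V\|_{L^p(w)}^p\lesssim\sum_{k\geq0}\|F_k\|_{L^p(w)}^p,\qquad F_k=A_k(f1_{\Gamma_k^L}),
\end{equation}
where $A_k$ does not depend on $L$.

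Let $\tau_t(x_0)=k$ and $x\in Q_{k+1}(x_0)$. Then $|\tau_t(x)-k|\le1$ by \eqref{eq:delay}. Consider $R\in\{P_j,P_j^2\}$, and note that $R(x,\cdot)$ is supported in $Q_{j-1}(x)$. If $j\le k-\ell-2$, then $Rf(x)\le(1+\theta)t$ by Lemma~\ref{lem:V}(a). For larger $j$, \eqref{eq:delay} gives $\tau_t\ge k-\ell-2$ on $Q_{j-1}(x)$. If $j\ge k+3$, it also gives $\tau_t\le k+2$ there. If $j\le k+2$, the set $\{\tau_t>k+2+2\ell\}$ contributes at most $(1+\theta)t$ to $Rf(x)$, by Lemma~\ref{lem:V}(b). Altogether,
\[
V(x)\le(1+\theta)t+C\sup_{j\ge k-\ell-C}P_j(f1_{\Gamma_k^L})(x).
\]

Let $H_{k,t}=\{|\tau_t-k|\le1,\ V\le(1+2\theta)t\}$. By Lemma~\ref{lem:V}(c), there is $\gamma>0$ such that $P_{k+1}1_{H_{k,t}}(x_0)\ge\frac12$ unless $F_k(x_0)>\gamma t$. Summing over $k$, we obtain
\[
w(V>t)\le3(2B)^p\,w(t<V\le(1+2\theta)t)+\sum_kw(F_k>\gamma t).
\]
Multiply by $t^p$ and sum over $t$. The first term on the right becomes $3(2B)^p(1-(1+2\theta)^{-p})$ times the left side. It is absorbed if $\theta$ is small, and \eqref{eq:goodlambda} follows.

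\emph{Step 2.} Let $E_k^L=\Gamma_k^{L+1}\cap\{V\le\Lambda V_{k+L+1+L_0}\}$. A point of $E_k^L$ has boundedly many jump times after $k$. So these sets have bounded overlap as $k$ varies. If $y\in\Gamma_k^L$, then $Q_{k+L+1}(y)\subset\Gamma_k^{L+1}$ by \eqref{eq:delay}, and hence $P_{k+L+1}1_{E_k^L}(y)\ge\frac12$ by Lemma~\ref{lem:V}(d). Consequently,
\begin{equation}\label{eq:sparse}
H\le2P_{k+L+1}(1_{E_k^L}H')
\end{equation}
whenever $H\ge0$ is supported in $\Gamma_k^L$ and $H(y)\le H'(y')$ for $y'\in Q_{k+L+1}(y)$.

\emph{Step 3.} Take $L$ so large that \eqref{eq:Har} applies to the $A_k$ in \eqref{eq:goodlambda} on the sets $Q_{k+L+1}(y)$. By duality, $K$ is controlled by the supremum of the $L^q(\sigma)$ norms of the functions
\[
G=\sum_kG_k,\qquad G_k=1_{\Gamma_k^L}A_kg_k,\qquad g_k\ge0,\quad\sum_k\|g_k\|^q_{L^q(\sigma)}=1.
\]
We have $G_k(y)\lesssim G_k'(y')$ for $y'\in Q_{k+L+1}(y)$, where $G_k'$ has the same form with a larger $A_k$ and a larger $L$. Define $G_k''$ from $G_k'$ in the same way, and let $G'=\sum G_k'$.

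The dual form of the maximal inequality is $\|\sum P_kH_k\|_{L^q(\sigma)}\le K\|\sum H_k\|_{L^q(\sigma)}$ for $H_k\ge0$. With \eqref{eq:sparse} and the bounded overlap, it gives
\[
\|G'\|_{L^q(\sigma)}\lesssim K\Big(\sum_k\|G_k''\|_{L^q(\sigma)}^q\Big)^{1/q}\lesssim K.
\]
Next, $G^q\le q\sum_kG_k(\sum_{j\le k}G_j)^{q-1}$. Apply \eqref{eq:sparse} to the $q$th root of each summand, and use the boundedness of the single operator $P_{k+L+1}$. By H\"older's inequality and the bounded overlap,
\[
\int G^q\sigma\lesssim\sum_k\int_{E_k^L}G_k'(G')^{q-1}\sigma\lesssim\|G'\|_{L^q(\sigma)}^{q-1}\lesssim K^{q-1}.
\]
Thus $K^q\lesssim K^{q-1}$, and so $K\lesssim1$.
\end{proof}

\section{Littlewood--Paley estimates}\label{sec:LP}

We recall Rubio de Francia's algorithm. If $M$ has norm $K$ on $L^p(w)$ and $f\ne0$, then $v=\sum_{l\ge0}(2K)^{-l}M^l|f|$ belongs to $Z_1(\nu)$, majorizes $|f|$, and has norm at most $2\|f\|_{L^p(w)}$. It is positive everywhere by Lemma~\ref{lem:P}(b).

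\subsection{One parameter}

\begin{lem}\label{lem:LP}
Let $W_k$, $0\le k\le k_0$, be operators such that, for $j\ge k$,
\[
|W_k|\lesssim A_k,\qquad|W_kW_j^*|+|W_k(I-P_j)|+|W_jP_k|\lesssim2^{(k-j)/4}A_k.
\]
Then $\|(\sum_k|W_kf|^2)^{1/2}\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$ for $w\in Z_p(\nu)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:M}, duality and the algorithm, it suffices to prove
\begin{equation}\label{eq:uv}
\int\Big(\sum_k|W_kf|^2\Big)^{1/2}u\lesssim\int uv
\end{equation}
when $u,v\in Z_1(\nu)$, $|f|\le v$ and $\int uv<\infty$. We may assume that $u$ and $v$ take values in $2^{\Z}$. The local infima $u_k,v_k$ are defined as in Section~\ref{sec:max}.

In this proof $A_k=A_k^{L_1}$ with a fixed $L_1$, large enough for the hypotheses and for the bound $P_kP_j\lesssim A_k$, $j\ge k$. Let $L_2=L_1+20$. Lemma~\ref{lem:V}(a),(b) give
\begin{equation}\label{eq:Z1}
A_ku\lesssim u_{k+L_2},\qquad A_k(u/u_{k+L_2})\lesssim1,
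\end{equation}
and likewise for $v$. In particular $u_k,v_k>0$ for $k\ge L_2$.

\emph{Jumps.} Let $L=3L_2$ and $\Delta_k^L=\{u_{k+L}v_{k+L}\ne u_{k-L}v_{k-L}\}$. Put $j=k+L+1$ and $L'=L+1+L_2$. Since $P_j$ preserves integrals, \eqref{eq:delay} and \eqref{eq:Z1} give
\[
\int_{\Delta_k^L}uv_{k+L}\le\int_{\Delta_k^{L+1}}v_jP_ju\lesssim\int(u_{k+L'}v_{k+L'}-u_{k-L'}v_{k-L'}).
\]
In the last step we used that the non-zero values are powers of $2$. Telescoping and symmetry yield
\begin{equation}\label{eq:jump}
\sum_{k\geq0}\int_{\Delta_k^L}(uv_{k+L}+u_{k+L}v)\lesssim\int uv.
\end{equation}
As $|W_kf|\lesssim v_{k+L}$, this handles the terms $1_{\Delta_k^L}W_kf$ in \eqref{eq:uv}.

The square function of the remaining terms is at most $v+\sum_k1_{(\Delta_k^L)^c}|W_kf|^2/v_k$. For $a,b\in2^{\Z}$ define
\[
R_k=\{u_k=a,\ v_k=b\}\setminus\Delta_k^L,\qquad Y=\bigcup_{k\ge L_2}\{u_k=a,\ v_k=b\},\qquad\omega_k=1_{R_k}u/a.
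\]
We will show that
\begin{equation}\label{eq:ab}
\sum_k\int|W_kf|^2\omega_k\lesssim b\int_Yv.
\end{equation}
This suffices. Indeed, multiply by $a/b$ and sum over $a,b$. If $(u_k(y),v_k(y))$ takes the value $(a,b)$ for the first time at $k$, then $y\in\Delta_k^L$. So the resulting right side is bounded by \eqref{eq:jump}.

\emph{Proof of \eqref{eq:ab}.} If $x\in R_k$, then $k\ge L$, and $(u_j(x),v_j(x))=(a,b)$ for $|j-k|\le L$. By \eqref{eq:delay}, $(u_{k-L_1-1},v_{k-L_1-1})=(a,b)$ on the support of $W_k(x,\cdot)$. We may therefore assume that $f$ is supported in $Y$.

By \eqref{eq:Z1}, $A_j\omega_k\lesssim1$ for $j\le k$. Schur's test shows that $g\mapsto W_kW_j^*(\omega_jg)$ maps $L^2(\omega_j)$ to $L^2(\omega_k)$ with norm $\lesssim2^{-|j-k|/4}$. By the $TT^*$ argument,
\begin{equation}\label{eq:TT}
\sum_k\int|W_kh|^2\omega_k\lesssim\|h\|_2^2,\qquad h\in L^2(\nu).
\end{equation}

For $y\in Y$ let $j(y)\ge0$ be the largest $j\le k_0$ with $v_{j+L_2}(y)\le b$. Put $f^j=f1_{\{j(\cdot)=j\}}$ and $h=\sum_jP_jf^j$. Then
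\[
\|h\|_2^2\le2\sum_j\int|f^j|\sum_{l\ge j}P_jP_l|f^l|\lesssim\sum_j\int|f^j|A_jv\lesssim b\|f\|_1.
\]
On $R_k$ we have $W_kf^j=0$ for $j<k-L$, and hence
\[
W_k(f-h)=\sum_{j\ge k}W_k(I-P_j)f^j+\sum_{k-L\le j<k}W_kf^j-\sum_{j<k}W_kP_jf^j.
\]
The hypotheses and the bound for $A_j\omega_k$ give $\sum_k\int|W_k(f-h)|\omega_k\lesssim\|f\|_1$. Finally, on $R_k$ we have $|W_kf|\lesssim b$, so that $|W_kf|^2\lesssim|W_kh|^2+b|W_k(f-h)|$. Together with \eqref{eq:TT}, this proves \eqref{eq:ab}.
\end{proof}

By \eqref{eq:AO}, the lemma applies to $W_k=D_k$. It also applies, uniformly in $a\in\N$, to
\begin{equation}\label{eq:families}
W_k=2^{a/4}D_kD_{k+a}\qquad\text{and}\qquad W_k=2^{a/4}D_{k+a}D_k.
\end{equation}
To see this, use \eqref{eq:AO} for one pair of adjacent factors and Lemma~\ref{lem:P}(c) for the others. With $r=j-k$, the three products in the lemma are bounded by $A_k$ times $2^{a/2-\max(a,r)}$, $2^{a/4-\max(a,r-a)}$ and $2^{a/4-\max(a,r)}$. Each of these numbers is at most $2^{-r/4}$.

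\subsection{Several parameters}
From now on $d$ is arbitrary. For a multi-index $i$, we let $P_i$, $A_i$, $D_i$ be the tensor products and $Q_i(z)$ the Cartesian product of the one-parameter objects. We write $i+L=(i_s+L)_s$ and $Mf=\sup_iP_i|f|$. For $F=(F_i)_{i\in\N^d}$ put
\[
\Sigma F=\sum_iD_iF_i,\qquad|F|=\Big(\sum_i|F_i|^2\Big)^{1/2},
\]
and let $\|F\|_{L^p(w)}$ be the norm of $|F|$.

\begin{prop}\label{prop:LP}
Let $w\in Z_p(\nu)$.
\begin{enumerate}
\item[(a)] The maps $M$, $F\mapsto(P_iF_i)_i$ and $\Sigma$ have norm $\lesssim1$ with respect to $L^p(w)$.
\item[(b)] There are an operator $\Phi$ with $\|I-\Phi\|_{L^p(w)}\le\frac12$ and an $L$ with the following property. For every $f$, the function $\Phi f$ is a sum of boundedly many terms $\Sigma F$, and for each of them there is a $G$ with
\begin{equation}\label{eq:maj}
|F_i(z)|\le G_i(y)\ \text{ for }y\in Q_{i+L}(z),\qquad\|G\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}.
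\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{prop:M}, applied on slices, bounds $M$ on $L^p(w)$ and on its dual. So $F\mapsto(P_iF_i)$ is bounded for the $\ell^\infty$ and $\ell^1$ norms, and by interpolation for the $\ell^2$ norm. Lemma~\ref{lem:LP} extends to $\ell^2$-valued functions by randomization. Iterating it, we see that $f\mapsto(D_if)_i$ is bounded on $L^p(w)$ and on its dual. The adjoint of this map is $\Sigma$.

In one variable we have $I=\sum_{a,b\in\Z}\sum_kD_kD_{k+a}D_{k+a+b}$. Group the middle factor with its more distant neighbour, and apply Lemma~\ref{lem:LP} and \eqref{eq:families} on both sides of the pairing. The term with indices $(a,b)$ then has norm $\lesssim2^{-\max(|a|,|b|)/4}$.

Let $\Phi$ be the product over the variables of sufficiently long partial sums in $(a,b)$. Its terms are $\Sigma F$ with $F_i=D_{i+a}D_{i+a+b}f$, where $a,b\in\Z^d$ are bounded. By \eqref{eq:Har} and (a), we may take $G_i=CA_i|D_{i+a+b}f|$.
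\end{proof}

\section{A weighted Journ\'e lemma}\label{sec:J}

If $u,v\in Z_1(\nu)$, then $uv^{1-p}\in Z_p(\nu)$, because $(P_kf)^p\le P_k(f^pv^{1-p})(P_kv)^{p-1}$. In particular, $M$ is bounded on $L^2(u)$.

Let $c_d=2^{-d-3}/d!$. For $E\subset X$ put $E^*=\{M1_E>c\}$, so that $u(E^*)\lesssim u(E)$. By \eqref{eq:Har}, we can fix $c$ so small that
\begin{equation}\label{eq:star}
P_i1_E(z)\ge c_d\quad\Longrightarrow\quad Q_{i+10}(z)\subset E^*.
\end{equation}
Taking some $i_s$ large, we may freeze any of the variables in this statement. We write $\max m_S=\max_{s\in S}m_s$.

\begin{lem}\label{lem:median}
Let $m(\cdot)$ be an $\N^e$-valued function, $e\le d$, on a set of probability at least $1/8$. There is $m\in\N^e$ such that the event $\{m(\cdot)\ge m\}$ and all the events $\{\max m_S(\cdot)\le\max m_S\}$, $S\ne\emptyset$, have probability at least $c_d$.
\end{lem}

\begin{proof}
After relabelling, $m_1(\cdot)\le\dots\le m_e(\cdot)$ on a set $E_0$ of probability at least $1/(8\,d!)$. Successively, let $m_s$ be an integer median of $m_s(\cdot)$ on $E_{s-1}$, and let $E_s=E_{s-1}\cap\{m_s(\cdot)\ge m_s\}$. The first event contains $E_e$. If $s$ is the largest element of $S$, the event for $S$ contains $E_{s-1}\cap\{m_s(\cdot)\le m_s\}$.
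\end{proof}

\begin{thm}\label{thm:J}
There is an $L$ with the following property. For each $\Omega\subset X$ there are sets $\tilde\Omega\subset X$ and $\Omega_S(i_S,a)\subset X$, where $S\ne\emptyset$, $i_S\in\N^S$ and $a\in\N$, such that:
\begin{enumerate}
\item[(a)] The sets $\Omega_S(i_S,a)$ increase with $a$, and for $u\in Z_1(\nu)$
\[
u(\tilde\Omega)\lesssim u(\Omega),\qquad\sum_{i_S}u(\Omega_S(i_S,a))\lesssim(1+a)^{|S|}u(\Omega).
\]
\item[(b)] If $i\in\N^d$ and $Q_i(z)\subset\Omega$, there is $m\in\N^d$ with
\[
Q_{i-m+L}(z)\subset\tilde\Omega,\qquad Q_{i+L}(z)\subset\Omega_S(i_S,\max m_S)\ \text{ for all }S\neq\emptyset.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $d$. For $d=0$ the space is a point, and we take $\tilde\Omega=\Omega$.

Write $y=(y_1,y')$. Apply the induction hypothesis to each slice $\{y':(y_1,y')\in\Omega^*\}$. Assembling the slices gives subsets $\Omega'$ and $\Omega'_S(i_S,a)$ of $X$, where $1\notin S$, which satisfy (a). Define
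\[
\tau(y)=\inf\{t\in\N:Q_t(y_1)\times\{y'\}\subset\Omega\}.
\]
This is finite exactly on $\Omega$. Let $\ell$ be a large constant. Put $E_\emptyset=X$, and for $1\notin S$ put
\begin{align*}
E_S(i_S,a)&=\Omega_S'(i_S+\ell+10,a)^*\qquad(S\ne\emptyset),\\
E_{\{1\}\cup S}((i_1,i_S),a)&=\{i_1+1-a\le\tau\le i_1+1\}\cap E_S(i_S,a).
\end{align*}
Finally let $\tilde\Omega=(\Omega')^{**}$ and $\Omega_S=E_S^*$. Each point lies in at most $a+1$ of the sets $\{i_1+1-a\le\tau\le i_1+1\}$, so (a) holds.

To prove (b), let $Q_i(z)\subset\Omega$, and choose $y$ at random with density $P_{i+1}(z,\cdot)$. Then $\tau(y)\le i_1+1$ by \eqref{eq:nest}. Call $y$ \emph{good} if the set $\{x':\tau(y_1,x')\le\tau(y)\}$ has $P_{i'+\ell}(y',\cdot)$-mass at least $1/8$.

We claim that $y$ is good with probability at least $1/8$. Let $\pi=P_{i'+1}(z',\cdot)$. By Lemma~\ref{lem:P}(d), the symmetric density
\[
\min\{\pi(y'),\pi(x')\}P_{i'+\ell}(y',x')
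\]
has total mass at least $1-C2^{-\ell}\ge\frac12$. For each $y_1$, it therefore gives mass at least $\frac14$ to the set where $\tau(y_1,x')\le\tau(y_1,y')$. So the mass in the definition of goodness has expectation at least $\frac14$, which proves the claim.

Fix a good $y$, and put $t=\tau(y)$ and $j=i'+\ell+10$. For $x_1\in Q_t(y_1)$, the slice of $\Omega$ at $x_1$ contains $\{x':\tau(y_1,x')\le t\}$. Hence $\{x_1\}\times Q_j(y')\subset\Omega^*$ by \eqref{eq:star}, and the induction hypothesis provides a vector $m'(x_1)$. Apply Lemma~\ref{lem:median} to this function of $x_1$ and the density $P_t(y_1,\cdot)$. By \eqref{eq:star} in the first variable, the resulting $m'$ satisfies
\[
Q_{t+10}(y_1)\times Q_{j-m'+L_{d-1}}(y')\subset(\Omega')^*,\qquad y\in E_S(i_S,\max m'_S)\quad(1\notin S),
\]
where $L_{d-1}$ is the constant for $d-1$ parameters. With $m(y)=(i_1+1-t,m')$ and a constant $L'$, we thus have
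\begin{equation}\label{eq:pointwise}
Q_{i-m(y)+L'}(y)\subset(\Omega')^*,\qquad y\in E_S(i_S,\max m_S(y))\ \text{ for all }S\ne\emptyset.
\end{equation}

Now let $m$ be given by Lemma~\ref{lem:median} for the function $m(y)$ on the good points. By \eqref{eq:pointwise}, $E_S(i_S,\max m_S)$ has probability at least $c_d$. So $Q_{i+11}(z)\subset\Omega_S(i_S,\max m_S)$.

Let $L=L'+11$, $x\in Q_{i-m+L}(z)$ and $J=\{s:m_s<L'\}$. For $s\notin J$, \eqref{eq:nest} gives $x_s\in Q_{i_s-m_s+L'}(y_s)$ for all $y\in Q_{i+1}(z)$. Hence $(y_J,x_{J^c})\in(\Omega')^*$ whenever $y$ is good and $m(y)\ge m$. This event has probability at least $c_d$. For $s\in J$ we have $x_s\in Q_{i_s+11}(z_s)$. So \eqref{eq:star} in the variables of $J$ gives $x\in\tilde\Omega$.
\end{proof}

\section{Weighted $H^1$ estimates}\label{sec:H1}

We prove Proposition~\ref{prop:core} by induction on $d$, the case $d=0$ of scalars being trivial. So assume it for fewer than $d$ parameters, and let $[U]=1$. For $u\in Z_1(\nu)$ set
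\[
\mathcal N=\mathcal N(U,u)=1+\|U\|_{L^2(u)}.
\]
This is finite, because $U$ has a finitely supported kernel.

\subsection{Atoms}
Given $S$, $z_S\in X_S$, $i_S\in\N^S$ and $m_S\in\Z^S$, we write
\[
\psi_S=\bigotimes_{s\in S}D_{i_s}(\cdot,z_s),\qquad O_S=\prod_{s\in S}\big(X_s\setminus Q_{i_s-m_s}(z_s)\big),\qquad e_S=\prod_{s\in S}2^{-\alpha m_s},
\]
and $\bar u=u(z_S,\cdot)$.

\begin{lem}\label{lem:mol}
For every set $E\subset X_{S^c}$ and every function $f$ on $X_{S^c}$,
\[
\int_{O_S\times E}|U(\psi_S\otimes f)|u\lesssim\mathcal Ne_S\,\bar u(E)^{1/2}\|f\|_{L^2(\bar u)}.
\]
\end{lem}

\begin{proof}
Consider one variable $s\in S$, and drop the index. Let
\[
\theta(x)=\begin{cases}C_i^{10}(z,x),&x\in Q_{i-10}(z),\\ 2^{-\alpha(i-\gen(x,z))}\kappa(x,z),&x\notin Q_{i-10}(z).\end{cases}
\]
By Lemma~\ref{lem:P}(b), $|D_i(\cdot,z)|\lesssim\theta$, and $\kappa(x,z)\lesssim A_j(z,x)$ when $|\gen(x,z)-j|\le1$. Summing over $j$, we get, with the other variables of $u$ frozen,
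\begin{equation}\label{eq:theta}
\int_{X\setminus Q_{i-m}(z)}\theta u\lesssim2^{-\alpha m}u(z).
\end{equation}

Divide $Q_{i-10}(z)$ into the shells $Y_l=\{\Lambda^l\le\theta<\Lambda^{l+1}\}$, where $\Lambda$ is a large constant. We split the pairs consisting of an output point $x$ and an input point $y\in Q_{i-1}(z)$ into three classes.
\begin{enumerate}
\item $x\notin Q_{i-10}(z)$. Then $i>0$, so $D_i(\cdot,z)$ has mean zero, and we may subtract the kernel of $U$ at $(x,z)$. By \eqref{eq:sep}, the difference is $O(\theta(x))$ times a kernel functional.
\item $x$ and $y$ lie in shells whose indices differ by at least $2$. Then $x\neq y$. At the point where $\theta$ is smaller, it equals $\bar\kappa(z,\cdot)$. At the other point, $\bar\kappa(z,\cdot)$ is at least $\Lambda$ times larger. So \eqref{eq:3G} gives $\kappa(x,y)\lesssim\theta(x)$, and evaluation at $(x,y)$ is again $O(\theta(x))$ times a kernel functional.
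\item $x$ and $y$ lie in the same shell or in neighbouring shells.
\end{enumerate}

Fix a class for every $s\in S$. Let $S_0$ consist of the variables in class (3), and let $S_1=S\setminus S_0$. Write $\theta_S=\bigotimes_{s\in S}\theta_s$. Fix $x_{S_1}$ and integrate over $y_{S_1}$. Since $\int|D_i(\cdot,z)|\le2$, we obtain an operator $U'$ in the remaining variables with $[U']\lesssim\theta_{S_1}(x_{S_1})$. Its norm on $L^2(u(x_{S_1},\cdot))$ is $\lesssim\mathcal N\theta_{S_1}(x_{S_1})$. This is the induction hypothesis if $S_1\ne\emptyset$, and the definition of $\mathcal N$ otherwise.

Let $Y$ run over the products of shells in the variables of $S_0$, and let $Y^+$ be the union of $Y$ and its neighbours. The sets $Y^+$ have bounded overlap, and $\theta_{S_0}$ is comparable to a constant on each of them. By the Cauchy--Schwarz inequality, with $x_{S_1}$ still fixed,
\[
\sum_Y\int_{Y^+\times E}|U'(1_Y\psi_{S_0}\otimes f)|u\lesssim\mathcal N\Big(\int_{X_{S_0}\times E}\theta_Su\Big)^{1/2}\Big(\int_{X_{S_0}\times X_{S^c}}\theta_S|f|^2u\Big)^{1/2}.
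\]
Integrate over $x_{S_1}\in O_{S_1}$, and use the Cauchy--Schwarz inequality again and then \eqref{eq:theta}. Class (3) occurs only if $m_s<10$, and in that case \eqref{eq:theta} also holds for the integral over all of $X_s$.
\end{proof}

We say that $F$ is \emph{$L$-supported over} $\Omega$ if $Q_{i+L}(z)\subset\Omega$ whenever $F_i(z)\ne0$.

\begin{lem}\label{lem:atom}
If $F$ is $L$-supported over $\Omega$, then
\[
\|U\Sigma F\|_{L^1(u)}\lesssim\mathcal Nu(\Omega)^{1/2}\|F\|_{L^2(u)}.
\]
\end{lem}

\begin{proof}
We may assume that $F$ is finitely supported. We prove by downward induction on $S$ that, for all $L$ and all families $F$ on $X_J$, $J=S^c$, that are $L$-supported over $\Omega\subset X_J$,
\begin{equation}\label{eq:HS}
\int_{O_S\times X_J}|U(\psi_S\otimes\Sigma F)|u\lesssim\mathcal Ne_S\,\bar u(\Omega)^{1/2}\|F\|_{L^2(\bar u)}.
\end{equation}
The case $J=\emptyset$ is Lemma~\ref{lem:mol}, and the case $S=\emptyset$ is our claim.

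Apply Theorem~\ref{thm:J} on $X_J$. The part of the integral with $x_J\in\tilde\Omega$ is bounded by Lemma~\ref{lem:mol} and Proposition~\ref{prop:LP}(a).

Each $(z,i)$ with $F_i(z)\ne0$ has a vector $m(z,i)\in\N^J$, given by Theorem~\ref{thm:J} for the rectangle $Q_{i+L}(z)$. For a constant $L'$ we have $Q_{i-m(z,i)+L'}(z)\subset\tilde\Omega$. For $x_J\notin\tilde\Omega$, inclusion and exclusion give
\[
1=\sum_{\emptyset\ne R\subset J}(-1)^{|R|+1}\prod_{s\in R}1_{\{x_s\notin Q_{i_s-m_s(z,i)+L'}(z_s)\}}.
\]
Expand $\Sigma F=\sum_i\int D_i(\cdot,z)F_i(z)\,d\nu(z)$, and multiply the image under $U$ of each term by this identity.

Fix $R$, $z_R$, $i_R$ and $m_R\in\N^R$. Let $F'$ be the family on $X_{J\setminus R}$ formed by those $F_i(z)$ that have these coordinates and satisfy $m_R(z,i)=m_R$. It is $L'$-supported over the slice $\Omega'$ of $\Omega_R(i_R+L,\max m_R)$ at $z_R$. By \eqref{eq:HS} for $S\cup R$, with $m_R-L'$ in place of $m_R$, its contribution is
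\[
\lesssim\mathcal Ne_Se_R\Big(\int_{\Omega'}\bar u(z_R,\cdot)\Big)^{1/2}\|F'\|_{L^2(\bar u(z_R,\cdot))}.
\]
Integrate over $z_R$ and sum over $i_R$. The Cauchy--Schwarz inequality and Theorem~\ref{thm:J}(a) give the bound
\[
\mathcal Ne_Se_R(1+\max m_R)^{d/2}\,\bar u(\Omega)^{1/2}\|F\|_{L^2(\bar u)},
\]
which is summable over $m_R$.
\end{proof}

\begin{lem}\label{lem:H1}
Suppose that $G_i\geq0$ and that, for all $z$ and $i$, the set $\{G_i\ge|F_i(z)|\}$ has $P_{i+L}(z,\cdot)$-mass at least $\frac12$. Then $\|U\Sigma F\|_{L^1(u)}\lesssim\mathcal N\|G\|_{L^1(u)}$.
\end{lem}

\begin{proof}
Let $\Omega_l=\{|G|>2^l\}$. Write $F=\sum_{l\in\Z}F^l$ by assigning each non-zero $F_i(z)$ to the largest $l$ with $P_{i+L}1_{\Omega_l}(z)\ge\frac14$. By \eqref{eq:star}, $F^l$ is $(L+10)$-supported over $\Omega_l^*$. Moreover, $|F_i^l|\le4P_{i+L}(G_i1_{\Omega_{l+1}^c})$. By Lemma~\ref{lem:atom} and Proposition~\ref{prop:LP}(a),
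\begin{align*}
\|U\Sigma F\|_{L^1(u)}&\lesssim\mathcal N\sum_lu(\Omega_l)^{1/2}\Big(\int_{\Omega_{l+1}^c}|G|^2u\Big)^{1/2}\\
&\le\mathcal N\sum_l\Big(2^lu(\Omega_l)+2^{-l}\int_{\Omega_{l+1}^c}|G|^2u\Big)\lesssim\mathcal N\int|G|u.\qedhere
\end{align*}
\end{proof}

\subsection{Removing the a priori bound}

\begin{lem}\label{lem:boot}
We have $\mathcal N(U,u)\lesssim1$ for $u\in Z_1(\nu)$.
\end{lem}

\begin{proof}
Let $u,v\in Z_1(\nu)$ and $K=\|U\|_{L^2(u/v)}$. We first show that
\begin{equation}\label{eq:interp}
\|U\|_{L^{4/3}(uv^{-1/3})}\lesssim(\mathcal N(U,u)K)^{1/2}.
\end{equation}
The left side is finite. By Proposition~\ref{prop:LP}(b) with $w=uv^{-1/3}$, it is at most twice the norm of $U\Phi$. So it suffices to estimate $U\Sigma F$ for $F$ and $G$ as in \eqref{eq:maj}.

For $t>0$ let $E=\{|G|>tv\}$. Write $F=F'+F''$, where $F'$ keeps those $(z,i)$ with $P_{i+L}1_E(z)\ge\frac12$. Lemma~\ref{lem:H1} applies to $F'$ and $1_EG$, while $|F_i''|\le2P_{i+L}(1_{E^c}G_i)$. Put $h=|G|/v$ and $d\omega=uv\,d\nu$. Using Proposition~\ref{prop:LP}(a) on $L^2(u/v)$, we get for every $a>0$
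\[
\omega(|U\Sigma F|>atv)\lesssim\frac{\mathcal N}{at}\int_{\{h>t\}}h\,d\omega+\frac{K^2}{(at)^2}\int_{\{h\le t\}}h^2\,d\omega.
\]
Integration against $(at)^{1/3}a\,dt$ gives
\[
\int|U\Sigma F|^{4/3}uv^{-1/3}\lesssim(\mathcal Na^{1/3}+K^2a^{-2/3})\int|G|^{4/3}uv^{-1/3}.
\]
The choice $a=K^2/\mathcal N$ proves \eqref{eq:interp}.

Now let $K=\|U\|_{L^2(u)}=\|U^*\|_{L^2(1/u)}$. Apply \eqref{eq:interp} to $U$ with the pair $(u,1)$, and to $U^*$ with the pair $(1,u)$. Since $\mathcal N(U^*,1)\le2$,
\[
\|U\|_{L^{4/3}(u)}\lesssim1+K,\qquad\|U\|_{L^4(u)}=\|U^*\|_{L^{4/3}(u^{-1/3})}\lesssim K^{1/2}.
\]
The Riesz--Thorin theorem gives $K\lesssim(1+K)^{3/4}$. Hence $K\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
As above, it suffices to estimate $U\Sigma F$ for $F$ and $G$ as in \eqref{eq:maj}. Let $g$ have norm $1$ in $L^{p'}(w^{1-p'})$. Rubio de Francia's algorithm gives $u\in Z_1(\nu)$ with $|g|\le u$ and norm at most $2$. By Lemmas~\ref{lem:H1} and~\ref{lem:boot},
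\[
|\langle U\Sigma F,g\rangle|\lesssim\int|G|u\lesssim\|G\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}.\qedhere
\]
\end{proof}

\section{Necessity of $w\in Z_p(\mu)$}\label{sec:nec}

\subsection{A class of positive operators}
Fix $s$. Let $\mathcal P$ be the class of operators that act only in the variable $x_s$, through a symmetric kernel $b\geq0$ which satisfies the one-parameter size and H\"older conditions and for which $\int b(\cdot,y)\,d\mu_s(y)\in L^\infty(\mu_s)$.

These operators are bounded on $L^2(\mu)$ by Schur's test. They satisfy Definition~\ref{def:CZ} with $K_S=0$ for $S\ne\{s\}$. For $d=2$ they also satisfy Assumption~\ref{ass:T1}. Indeed, the testing inequalities follow from the $L^2$ bound. The four functions $T1$, $T^*1$, $T_11$, $T_1^*1$ are bounded and depend on one variable only, so their cancellative product Haar coefficients vanish.

The following proposition therefore completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:general}.

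\begin{prop}
If all operators in $\mathcal P$ are bounded on $L^p(w)$, then so is $N_s$.
\end{prop}

\begin{proof}
We work in the variable $x_s$ and drop the index. Let $\tilde\psi$ be a Lipschitz function with $1_{[0,9]}\le\tilde\psi\le1_{[-1,10]}$, and define
\[
b_{k,\eta}(x,y)=\kappa(x,y)\tilde\psi(\gen(x,y)-k),\qquad x,y\in\R^n.
\]
Moving $x$ and $y$ within their cubes of side $\eta$ changes $\gen$ by less than $1$, and $\kappa$ by a bounded factor. By \eqref{eq:ann} and the gradient bounds, the $b_{k,\eta}$ belong to $\mathcal P$ with uniform constants.

Their norms on $L^p(w)$ are uniformly bounded. Otherwise we could choose kernels $b^j$ among them with norms at least $4^j$. Then $\sum_j2^{-j}b^j\in\mathcal P$ would be unbounded, by positivity.

For step functions $f\ge0$ we have $B_kf\lesssim f+b_{k,\eta}f$. Since $P_k\sim B_k^2$, the $P_k$ are bounded on $L^p(w^\eta)$, uniformly in $k$ and $\eta$. By Proposition~\ref{prop:M} on slices, so is the operator $M$ in the variable $x_s$.

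We compare $N$ with $M$. Fix $0<r\le R$, and let $\eta\le\min(r,1/(3R))$. For $\tilde x\in I_x$ and $\tilde y\in I_y$,
\[
\varphi_{\tilde x,r,R}(\tilde y)\lesssim1_{\{\rho(x,y)\le3R\}}\min\Big\{\bar\kappa(x,y),\frac1{\lambda(x,r)}\Big\}\lesssim\sum_{k=k_1}^{k_2}C_k^8(x,y),
\]
where $k_1=\lfloor\delta(x,3R)\rfloor$ and $k_2=\lceil\delta(x,r)\rceil$. To check the second inequality, let $\rho(x,y)\leq3R$. If $\gen(x,y)\le k_2+8$, one of the summands equals $\bar\kappa(x,y)$. Otherwise \eqref{eq:ann} provides a point $z$ with $\gen(x,z)\in[k_2+1,k_2+2]$. Then $\rho(x,z)\le r$, and so $h_{k_2+8}(x)\gtrsim1/\lambda(x,r)$.

By \eqref{eq:count}, the number of summands is $\lesssim1+\int\varphi_{\tilde x,r,R}\,d\mu$. For continuous compactly supported $f$, Lemma~\ref{lem:P}(b) now gives
\[
Nf\lesssim\liminf_{\eta\to0}Mf^\eta\qquad\mu\text{-almost everywhere}.
\]
Fatou's lemma yields $\|Nf\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$. A general $f\in L^p(w)$ is a limit of such functions in norm and almost everywhere, and the inequality extends to it by Fatou's lemma again.
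\end{proof}

\begin{thebibliography}{LNWW}

\bibitem[CX]{CX} M. Cao and Q. Xue, \emph{Bi-parameter Littlewood--Paley operators with upper doubling measures}, Illinois J. Math. 61 (2017), 53--79.

\bibitem[DJ]{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. 120 (1984), 371--397.

\bibitem[DJS]{DJS} G. David, J.-L. Journ\'e and S. Semmes, \emph{Op\'erateurs de Calder\'on--Zygmund, fonctions para-accr\'etives et interpolation}, Rev. Mat. Iberoamericana 1 (1985), no. 4, 1--56.

\bibitem[Fe1]{Fe1} R. Fefferman, \emph{Harmonic analysis on product spaces}, Ann. of Math. 126 (1987), 109--130.

\bibitem[Fe2]{Fe2} R. Fefferman, \emph{$A^p$ weights and singular integrals}, Amer. J. Math. 110 (1988), 975--987.

\bibitem[FS]{FS} R. Fefferman and E. M. Stein, \emph{Singular integrals on product spaces}, Adv. Math. 45 (1982), 117--143.

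\bibitem[HPW]{HPW} I. Holmes, S. Petermichl and B. D. Wick, \emph{Weighted little bmo and two-weight inequalities for Journ\'e commutators}, Anal. PDE 11 (2018), 1693--1740.

\bibitem[HM]{HM} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous $T1$ theorem for bi-parameter singular integrals}, Adv. Math. 261 (2014), 220--273; arXiv:1209.4473.

\bibitem[Jo1]{Jo1} J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators on product spaces}, Rev. Mat. Iberoamericana 1 (1985), no. 3, 55--91.

\bibitem[Jo2]{Jo2} J.-L. Journ\'e, \emph{A covering lemma for product spaces}, Proc. Amer. Math. Soc. 96 (1986), 593--598.

\bibitem[LNWW]{LNWW} J. Li, T. T. T. Nguyen, L. A. Ward and B. D. Wick, \emph{Nonhomogeneous $T(1)$ theorem on product quasimetric spaces}, arXiv:2101.04254.

\bibitem[Pi]{Pi} J. Pipher, \emph{Journ\'e's covering lemma and its extension to higher dimensions}, Duke Math. J. 53 (1986), 683--690.

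\bibitem[RdF]{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984), 533--547.

\bibitem[To1]{To1} X. Tolsa, \emph{Littlewood--Paley theory and the $T(1)$ theorem with non-doubling measures}, Adv. Math. 164 (2001), 57--116.

\bibitem[To2]{To2} X. Tolsa, \emph{Weighted norm inequalities for Calder\'on--Zygmund operators without doubling conditions}, Publ. Mat. 51 (2007), 397--456; arXiv:math/0101192.

\bibitem[Wo]{Wo} T. Wolff, \emph{A note on interpolation spaces}, in: Harmonic Analysis (Minneapolis, 1981), Lecture Notes in Math. 908, Springer, 1982, 199--204.

\end{thebibliography}

\end{document}
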